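\documentclass[10pt,a4paper]{amsart}
\usepackage{array,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Nearly optimal upper bound on mosaic number of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mosaic number $m(K)$ of a knot $K$ is the side length of the smallest square board
on which $K$ can be laid out with the eleven tiles of Lomonaco and Kauffman.
The known bounds in terms of the crossing number $c(K)$ have orders $\sqrt{c(K)}$ from below
and $c(K)$ from above.
We prove that $m(K) \leq C \sqrt{c(K)} \log c(K)$ for an absolute constant $C$,
so that $m(K) = c(K)^{1/2+o(1)}$ uniformly over all nontrivial knots.
Moreover the crossing number inside the logarithm can be replaced by twice the treewidth of a minimal diagram.
In particular the mosaic number of a $2$-bridge knot has order exactly $\sqrt{c(K)}$.
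\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A {\em mosaic tile\/} is a unit square carrying a piece of a knot diagram whose end points are midpoints of sides.
There are eleven of them: a blank tile, two with a straight segment, four with a corner arc,
two with a pair of corner arcs, and two with a crossing.
An $m \times m$ array of tiles in which all end points match up is called a {\em knot $m$-mosaic\/}.
The {\em mosaic number\/} $m(K)$ of a knot or link $K$ is the least $m$ for which
some knot $m$-mosaic is a diagram of $K$.

Lomonaco and Kauffman \cite{LK} introduced knot mosaics as the basis states of a quantum knot system,
and asked how $m(K)$ is related to the crossing number $c(K)$.
A crossing tile cannot lie on the border of the board, which gives a lower bound;
Howards and Kobin \cite{HoK} refined its lower order terms.
Lee, Hong, Lee and Oh \cite{LHLO} obtained an upper bound from arc presentations and the theorem of Bae and Park \cite{BP}.
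For a nontrivial knot these two bounds read
\begin{equation} \label{eq:known}
\sqrt{c(K)} + 2 \leq m(K) \leq c(K) + 1 .
\end{equation}
The linear bound is still the one quoted in the recent paper \cite{DHKT}.
Thus (\ref{eq:known}) leaves the exponent of growth anywhere between $\frac12$ and $1$.

The closest earlier work concerns two other layout problems.
Leiserson \cite{Le} and Valiant \cite{V} used separators to lay out any planar graph with $n$ vertices and
maximum degree $4$ in area $O(n \log^2 n)$,
and Bhatt and Leighton \cite{BL} recast this in terms of balanced partitions.
These layouts create new crossings and do not keep track of a knot type.
Diao, Ernst, Por and Ziegler \cite{DEPZ} used separators while preserving the knot type,
and embedded $K$ in the cubic lattice with length $O(c(K) \log^5 c(K))$.
Their theorem is about length in space.
A projection of their embedding may well give a mosaic bound with a higher power of the logarithm;
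we have not checked this.

In this paper we show that the exponent is $\frac12$ for all knots.
We follow the recursive scheme of \cite{Le,V,BL}.
The knot type is preserved because the resulting picture is the original diagram
drawn on the boundary of a folded $3$-ball.
Logarithms are to base $2$, and the {\em treewidth\/} of a diagram is that of its underlying $4$-valent graph.

\begin{theorem} \label{thm:main}
There is a constant $C$ such that every nontrivial knot or non-split link $K$ satisfies
\[ m(K) \leq C \sqrt{c(K)} \, \log c(K). \]
Moreover if $K$ has a diagram with $n$ crossings and treewidth at most $w$, where $w \geq 1$,
then $m(K) \leq C \sqrt{n} \, \log (2w)$.
\end{theorem}

The {\em tile number\/} $t(K)$, introduced by Heap and Knowles \cite{HK},
is the least number of non-blank tiles in a mosaic of $K$.

\begin{corollary} \label{cor:main}
For nontrivial knots and non-split links the following hold.
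\begin{enumerate}
\item $\log m(K) / \log c(K)$ tends to $\frac12$ as $c(K)$ tends to infinity.
\item If $K$ is a $2$-bridge knot or link, then $\sqrt{c(K)} + 2 \leq m(K) \leq 3C \sqrt{c(K)}$.
\item $m(K)^2 / (2C \log m(K))^2 \leq t(K) \leq m(K)^2$.
\end{enumerate}
\end{corollary}

We do not determine the optimal power of the logarithm in Theorem \ref{thm:main}.
For planar graphs some logarithmic factor is necessary, by a theorem of Leighton \cite{L}.

\section{Separators and balanced partitions} \label{sec:partition}

A set $S$ of vertices in a graph with $N$ vertices is called a {\em separator\/} if the remaining vertices
can be divided into two sets $X$ and $Y$, each of size at most $2N/3$, with no edge between $X$ and $Y$.
We use the following two results from \cite{LT} and \cite{RS}.

\begin{theorem} {\textup{(Lipton-Tarjan)}} \label{thm:LT}
A planar graph with $N$ vertices has a separator of size at most $\sqrt{8N}$.
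\end{theorem}

\begin{theorem} {\textup{(Robertson-Seymour)}} \label{thm:RS}
A graph of treewidth at most $w$ has a separator of size at most $w+1$.
\end{theorem}

In this section $G$ is a planar graph with $4^h$ vertices, maximum degree at most $4$
and treewidth at most $w$, where $w \geq 1$.
Loops and multiple edges are allowed.
For $x>0$ put
\[ \kappa(x) = \min \{ x^{1/2}, \, w x^{1/4} \}. \]
This function is increasing, $\kappa(1)=1$, and
\begin{equation} \label{eq:kappa}
\lambda^{1/2} \kappa(x) \leq \kappa(\lambda x) \leq \lambda^{1/4} \kappa(x)
\qquad \text{for } 0 < \lambda \leq 1 .
\end{equation}
By the two theorems every subgraph of $G$ with $N$ vertices has a separator of size at most $3\kappa(N)$.

\begin{lemma} \label{lem:order}
Any set $A$ of $N$ vertices of $G$ can be ordered so that each initial segment is joined to the rest of $A$
by at most $125 \kappa(N)$ edges.
\end{lemma}

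\begin{proof}
We use induction on $N$, the case $N=1$ being trivial.
Take a separator $S$ of the subgraph induced by $A$, with sides $X$ and $Y$ and with $|S| \leq 3\kappa(N)$.
List $X$, then $S$, then $Y$, ordering $X$ and $Y$ by induction.
An initial segment splits at most one of $X$ and $Y$, and at most $12\kappa(N)$ edges have an end in $S$.
By (\ref{eq:kappa}) the number of edges in question is at most
$\bigl( 12 + 125 \, (2/3)^{1/4} \bigr) \kappa(N) \leq 125 \kappa(N)$.
\end{proof}

For a set $A$ of vertices let $b(A)$ be the number of edges of $G$ with exactly one end in $A$.
The next lemma is a form of the balanced decomposition of Bhatt and Leighton \cite{BL}.
We include a proof since we need it for the function $\kappa$.

\begin{lemma} \label{lem:partition}
The vertex set of $G$ can be divided into four equal parts, each part again into four equal parts,
and so on down to single vertices, so that every set $A$ which appears satisfies $b(A) \leq 1250 \, \kappa(|A|)$.
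\end{lemma}

\begin{proof}
The whole vertex set has $b=0$.
So it is enough to divide a set $A$ of even size $N$ with $b(A) \leq 1250\kappa(N)$ into two halves
with $b \leq 1250\kappa(N/2)$.

Order $A$ as $v_1, \dots, v_N$ by Lemma \ref{lem:order}.
Give each vertex a weight equal to the number of its edges leaving $A$, so that the total weight is $b(A)$.
For $j=0,\dots,N/2$ consider the set $W_j = \{ v_{j+1}, \dots, v_{j+N/2} \}$.
The weights of consecutive sets differ by at most $4$, and $W_{N/2}$ is the complement of $W_0$ in $A$.
Hence the weight of some $W_j$ is within $2$ of $b(A)/2$, and then so is the weight of $A \setminus W_j$.
At most $250\kappa(N)$ edges join these two sets.
Therefore each of them has
\[ b \leq \tfrac12 b(A) + 2 + 250\kappa(N) \leq 877 \kappa(N) \leq 1250 \kappa(N/2), \]
where the last step uses (\ref{eq:kappa}).
\end{proof}

The sets in Lemma \ref{lem:partition} are called {\em blocks\/}.
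A block of size $4^j$ has {\em rank\/} $j$, and for $j \geq 1$ its four parts are its {\em children\/}.

\section{Ribbon presentations and tangle mosaics} \label{sec:ribbon}

We work in the piecewise linear category.
Let $D$ be a connected diagram of $K$ on the oriented sphere $S^2$, with at least one crossing.
Take finitely many disjoint circles in $S^2$, each of which meets $D$, is transverse to $D$ and avoids the crossings.
Mark a {\em base point\/} on each circle away from $D$.
The circles cut $S^2$ into compact planar surfaces, called {\em regions\/}.
Since every circle separates the sphere, the regions and the circles are the vertices and the edges of a tree.

Let $R$ be a region. Remove from its interior a small open disk which misses $D$,
and map the rest by an orientation preserving homeomorphism onto a rectangle with small rectangular holes,
sending the boundary of the removed disk to the outer boundary.
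The holes are called {\em boxes\/}, and there is one for each boundary circle of $R$.
We require that all points of $D$ on a circle go to one side of its box, called the {\em entrance\/},
and that the base point goes to another side.
The image of $D \cap R$, with its crossing information, is called a {\em copy\/} of $R$.

Now put one copy of each region in the plane, in disjoint rectangles.
Each circle has two boxes, with the same number of strands at their entrances.
Continue these strands across the first box as a flat band of parallel strands,
and lead the band through the plane to the second box, which it crosses to join the strands at the entrance.
This band is called a {\em ribbon\/}.
A ribbon avoids all other boxes and passes over every strand of a copy that it meets.
Otherwise its route is arbitrary. Ribbons may cross each other and themselves,
provided that at each such place all strands of one band pass over all strands of the other.
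The resulting diagram is called a {\em ribbon presentation\/} of $D$.
The following lemma is what allows us to ignore the knot type in the rest of the paper.

\begin{lemma} \label{lem:ribbon}
Every ribbon presentation of $D$ is a diagram of $K$.
\end{lemma}

\begin{proof}
Thicken each rectangle, with its boxes filled in, downward to a slab.
Lift each ribbon into the upper half-space, so that it rises like a ramp from the entrance of one box,
passes above the slabs, and descends to the entrance of the other box.
Where two bands cross, raise the one that passes over.
Thicken each lifted band downward to a $1$-handle attached to the slabs along its two boxes.
The slabs and the handles are joined in the pattern of a tree, so their union $B$ is a $3$-ball.
All strands of the ribbon presentation lie on the upper faces of the slabs and the handles.

Orient $\partial B$ as seen from outside.
The boundary of the slab of a region $R$, with the boxes removed, is identified with $R$ preserving orientation.
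The lateral boundary of a handle is an annulus joining two boxes.
The strands of the ribbon are parallel arcs across this annulus,
and the two base points can be joined along its underside.
It remains to see that the strands are joined correctly.
Suppose that the points of $D$ on a circle, cut at its base point, read $p_1, \dots, p_d$ from left to right
for someone who faces the circle from one of its two regions.
From the other region they read $p_d, \dots, p_1$.
A flat band seen from its two ends reverses left and right in the same way.
So the ribbon joins the two copies of $p_i$ for every $i$.

Therefore there is an orientation preserving homeomorphism $f \colon S^2 \to \partial B$
which carries $D$ onto the strands drawn on $\partial B$.
Regard $S^2$ as the boundary of the standard ball $B^3$,
and realize $K$ in $B^3$ by pushing the underpasses of $D$ slightly inward.
Extend $f$ to a homeomorphism $B^3 \to B$.
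The image of $K$ is the link of the ribbon presentation.
Any two orientation preserving embeddings of a $3$-ball in $\mathbb{R}^3$ are ambient isotopic,
by the disc theorem \cite[Chapter 3]{RoS}.
Hence this link is equivalent to $K$.
\end{proof}

A square array of tiles whose end points match up, except that strands may end on the boundary of the square,
is called a {\em tangle mosaic\/}.
Suppose that a tangle diagram in a rectangle consists of $s$ horizontal and vertical segments.
After a small perturbation no two of them lie on one line.
Give each horizontal segment its own row and each vertical segment its own column, in the order in which they occur.
This turns the diagram into a tangle mosaic of side at most $s$,
just as a grid diagram is turned into a knot mosaic in \cite{LHLO}.
We stress that the side depends on the number of segments and not on the number of crossings.

\begin{lemma} \label{lem:junction}
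There is a constant $C_1$ with the following property.
Let $R_1, \dots, R_r$ be regions which contain no crossing and no two of which share a circle,
and suppose that their boundary circles meet $D$ in $k$ points altogether.
Choose some of these circles and order them arbitrarily.
Then there is a tangle mosaic of side at most $C_1 k$ which consists of a copy of each $R_i$
and the beginning of a ribbon at each box.
The ribbons of the chosen circles leave through the right side in the given order,
and the other ribbons leave through the top side.
\end{lemma}

\begin{proof}
It is enough to draw such a tangle diagram with a bounded number of segments for each of the $k$ points.

Let $R$ be one of the regions, and collapse each disk of $S^2 \setminus R$ to a vertex.
The arcs of $D \cap R$ become the edges of a graph $\Gamma$ on a sphere.
It is connected because it is a quotient of $D$.
So its embedding is determined, up to an orientation preserving homeomorphism,
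by the cyclic orders of the edges at the vertices.

First we draw $\Gamma$ with wide rectangles as vertices.
Choose a rooted spanning tree.
At each vertex the edge to its parent enters the top side,
and all other edge ends leave the bottom side vertically, in their cyclic order.
A tree edge runs straight down to the rectangle of the next vertex.
This rectangle and everything below it are kept in a narrow vertical strip around that edge,
which contains no other edge end of the parent.
The ends of the edges outside the tree run straight down to a common horizontal line.
They reach this line in the order in which they are met by a walk around the tree.
These edges are disjoint arcs in the disk complementary to a neighborhood of the tree,
so no two pairs of ends interlace.
Hence they can be completed below the line by disjoint arcs of three segments.

Next we put a box in each vertex rectangle.
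Place the drawings for $R_1, \dots, R_r$ side by side,
and choose the boxes so narrow that their horizontal ranges are disjoint from each other
and from all vertical segments drawn so far.
Inside the vertex rectangle lead the top edge end down along the left side,
and then gather all the edge ends, without crossings, to the bottom side of the box.
They now arrive in the correct cyclic order, but this order may be cut at a place other than the base point.
To correct it, lead a suitable number of the leftmost strands once around the box along nested rectangular paths,
so that they arrive as the rightmost strands.
All this takes a bounded number of segments for each edge end,
and the new vertical segments can be kept out of the horizontal ranges of the other boxes.
We now have a copy of each region.

Finally run each ribbon straight up from its box, over the strands of the copies.
The ribbons of the chosen circles turn right above all the copies, at distinct heights taken in the given order,
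and pass over the vertical ribbons that they meet.
The other ribbons continue to the top.
This adds at most two segments to each strand.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Throughout this section $D$ is a diagram of $K$ with $n$ crossings and treewidth at most $w$.
Since $K$ is a nontrivial knot or a non-split link, $D$ is connected and $n \geq 2$.
Choose $h$ with $4^{h-1} < n \leq 4^h$.
Add isolated vertices to the underlying graph of $D$ to obtain a graph $G$ with $4^h$ vertices,
and take the blocks given by Lemma \ref{lem:partition}.
The added vertices are used only for counting, and are not drawn.

To each block $A$ we assign a compact surface $F_A \subset S^2$.
It is the whole sphere if $A$ has rank $h$.
It is a regular neighborhood of the subgraph induced by the crossings in $A$ if the rank is between $1$ and $h-1$.
It is a small disk around the crossing if $A$ has rank $0$.
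In particular $F_A$ is empty if $A$ contains no crossing.
Choose these neighborhoods thinner as the rank decreases,
so that the surfaces of the children of $A$ are disjoint and lie in the interior of $F_A$.
The boundary of $F_A$ meets $D$ in $b(A)$ points if $A$ has positive rank, and in at most four points otherwise.
So for a block of rank $j$ it meets $D$ in at most $1250 \kappa(4^j)$ points.

As the circles of Section \ref{sec:ribbon} we take all components of the boundaries $\partial F_A$ which meet $D$.
A component which misses $D$ bounds a disk disjoint from $D$, because $D$ is connected.
Thus each region comes from a unique block $A$: it is the closure of a component of $F_A$ minus the surfaces of
the children of $A$, with some empty disks filled in.
We say that it {\em belongs\/} to $A$.
A circle in $\partial F_A$ separates a region belonging to $A$ from a region belonging to the parent of $A$.
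A block of rank $0$ has at most one region, which is a disk with one crossing.
All other regions contain no crossing.

A tangle mosaic is said to {\em realize\/} a block $A$ if it consists of
\begin{itemize}
\item one copy of each region belonging to $A$ or to a block contained in $A$,
\item a complete ribbon for each circle between two of these regions, and
\item the beginning of a ribbon for each circle in $\partial F_A$, leaving through the top side,
\end{itemize}
and the ribbons obey the rules of Section \ref{sec:ribbon}.
Adding blank rows at the bottom and blank columns at the right does not affect this property.

\begin{lemma} \label{lem:recursion}
There is a constant $C_2$ such that every block of rank $j$ is realized by a tangle mosaic of side at most
\[ S_j = C_2 \sum_{i=0}^{j} 2^{j-i} \kappa(4^i). \]
\end{lemma}

\begin{proof}
For rank $0$ the mosaic is either blank or a single crossing whose four ends are gathered into a ribbon.
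This needs only a bounded side, so the claim holds if $C_2$ is large.

Let $A$ have rank $j \geq 1$, and let $M_1, \dots, M_4$ realize its children.
We may assume that these four mosaics have the same side $S \leq S_{j-1}$.
Put $M_1$ and $M_2$ side by side.
Rotate $M_3$ and $M_4$ through $180^{\circ}$ in the plane and put them above, leaving a horizontal channel in between.
Then the ribbons of all four mosaics end on the channel.
A fifth mosaic $J$ will be put at the left end of the channel, as follows.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|}
\hline
\uparrow & \quad M_3 \quad & \quad M_4 \quad \\ \hline
\ J \ & \multicolumn{2}{c|}{\longleftarrow \ \text{channel}} \\ \hline
 & M_1 & M_2 \\ \hline
\end{array}
\]

Every strand entering the channel runs vertically to a row of its own and then turns left.
The strands from below use the lower rows, and from left to right they turn at increasing heights.
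The strands from above use the upper rows, and from left to right they turn at decreasing heights.
For any choice of rows in this order the strands do not cross.
So the ribbons of the children arrive flat at the left end of the channel, in an order which does not depend on that choice.

Apply Lemma \ref{lem:junction} to the regions belonging to $A$,
choosing the circles of the children in this order, and call the result $J$.
These regions are bounded by the circles of $A$ and of its four children,
so $k \leq 5 \cdot 1250 \, \kappa(4^j)$.
Hence $J$ has side $s \leq C_2 \kappa(4^j)$ if $C_2 \geq 6250 \, C_1$.
Give the channel height $s$, and use as turning rows the rows in which strands leave the right side of $J$.
This completes the ribbon of every circle of the children.
The remaining ribbons of $J$ are those of the circles in $\partial F_A$.
Extend them straight up through the empty space to the left of $M_3$, and fill all unused squares with blank tiles.

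We obtain a tangle mosaic which realizes $A$ and has side
\[ 2S + s \leq 2S_{j-1} + C_2 \kappa(4^j) = S_j . \qedhere \]
\end{proof}

It remains to add up the sides.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The block of rank $h$ has no boundary circles.
So a tangle mosaic which realizes it is a knot mosaic and a ribbon presentation of $D$.
By Lemma \ref{lem:ribbon} it is a mosaic of $K$, and Lemma \ref{lem:recursion} gives
\[ m(K) \leq C_2 \, 2^h \sum_{i=0}^{h} \frac{\kappa(4^i)}{2^i}
 = C_2 \, 2^h \sum_{i=0}^{h} \min \{ 1, \, w \, 2^{-i/2} \}. \]
At most $2 \log w + 1$ indices $i$ satisfy $2^{i/2} < w$,
and the remaining terms add up to at most $1/(1-2^{-1/2}) < 4$.
Since $2^h < 2\sqrt{n}$, we get
\[ m(K) \leq 2 C_2 \sqrt{n} \, (2 \log w + 5) \leq 10 \, C_2 \sqrt{n} \, \log(2w). \]
This is the second assertion.
For the first, take a minimal diagram and $w = n = c(K)$.
Then $\log(2w) \leq 2 \log c(K)$ because $c(K) \geq 2$.
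So both assertions hold with $C = 20 \, C_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The lower bound in (\ref{eq:known}) also holds for non-split links,
and together with Theorem \ref{thm:main} it gives (1).

A $2$-bridge knot or link has a reduced alternating $4$-plat diagram, and this diagram is minimal \cite{M}.
If its crossings are ordered along the plat, each initial segment is joined to the rest by at most four edges.
So its treewidth is at most $4$, and (2) follows by taking $w=4$.

Finally $c(K) \leq t(K) \leq m(K)^2$.
Hence $m(K) \leq C \sqrt{t(K)} \cdot 2\log m(K)$, which gives (3).
\end{proof}

\end{document}
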